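\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\scprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\lead}{in}

\begin{document}

\title{Generic odd forms of large degree in the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a general form of odd degree $d$ in the exterior algebra $E$ on
$n$ generators. Lundqvist and Nicklasson found a lower bound for the Hilbert
series of $E/(f)$ and asked whether it is attained for all $(n,d)\neq(9,3)$.
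They proved this for $d\geq n-3$. We prove it for $d\geq(n+5)/3$. The main
step concerns the square matrix of multiplication by $f$ in degree
$k=(n-d)/2$. In our range this matrix has a one-dimensional kernel when $k$
and $\binom{n}{k}$ are both odd, and it is invertible otherwise. We show that
any further kernel element would produce two large subspaces with a small
product. We then rule out such subspaces by counting superpositions of abaci
with one or two runners.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Hilbert series of a quotient by general forms is a basic invariant of a
graded algebra. For the exterior algebra, finding this series is a difficult
problem even for a single form~\cite{FL,LN,MS}. Let $E=\bigoplus_{i=0}^n E_i$
be the exterior algebra over $\C$ with generators $e_1,\ldots,e_n$, and let
$1\leq d\leq n$. A property holds for a \emph{general} form $f\in E_d$ if it
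holds on a nonempty Zariski-open subset of $E_d$. When $d$ is even,
Moreno-Soc\'{\i}as and Snellman~\cite{MS} proved that a general $f$ satisfies
\begin{equation}\label{eq:even}
 \Hilb(E/(f);t)=\left[(1+t)^n(1-t^d)\right],
\end{equation}
where the brackets delete all terms from the first nonpositive coefficient
onward.

When $d$ is odd, \eqref{eq:even} can fail for two reasons. First, $f^2=0$, so
every multiple of $f$ annihilates $f$. This affects the answer when
$n\geq 3d$. Second, if $n=2k+d$ with $k$ odd, then multiplication by $f$ from
$E_k$ to $E_{k+d}$ is given by a skew-symmetric matrix of order
$\binom{n}{k}$, which is singular when that order is odd. Lundqvist and
Nicklasson~\cite{LN} found the second obstruction and used it to disprove a
conjecture from~\cite{MS}. They combined the two obstructions into a
lexicographic lower bound for $\Hilb(E/(f);t)$. The central question of their
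paper asks whether a general $f$ attains this bound for all $(n,d)\neq(9,3)$.
For $n<3d$, a positive answer says that
\begin{equation}\label{eq:main}
 \Hilb(E/(f);t)=\left[(1+t)^n(1-t^d)\right]+\epsilon(n,d)\,t^{(n+d)/2},
\end{equation}
where
\[
 \epsilon(n,d)=\begin{cases}
 1&\mbox{if $n=2k+d$, with $k$ and $\binom{n}{k}$ both odd;}\\
 0&\mbox{otherwise.}\end{cases}
\]

Our purpose is to prove~\eqref{eq:main} for every odd $d$ and every $n<3d$
other than $3d-4$ and $3d-2$. For these two values of $n$ we obtain all
coefficients but one. So the answer to the question is positive for
asymptotically two thirds of all pairs $(n,d)$ with $d$ odd and $d\leq n$. We
do not settle the question for $n\geq 3d$.

The closest earlier results are in~\cite{LN}. That paper treats $d=1$ and
$d\geq n-3$ using explicit forms, and it checks by computer the cases
$(d=3,\ n\leq 17)$, $(d=5,\ n\leq 13)$, and $(d=7,\ n\leq 11)$. The case
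$d=n-4$ is left open there for lack of a suitable form. Our proof needs no
explicit extremal form, and it has two ingredients. The first is a dimension
count, which turns an unexpected annihilator of a general $f$ into a pair of
subspaces whose product is small. The second is a lower bound for such
products, obtained by drawing leading monomials as beads on an abacus. The
skew-symmetric case calls for an abacus with two runners, and the key step is
to slide the weights on one runner past those on the other until the two
runners are balanced.

Section~\ref{sec:alg} carries out the dimension count.
Section~\ref{sec:comb} introduces abaci and proves the lower bounds for
products. Section~\ref{sec:hilb} combines these results to
prove~\eqref{eq:main} and ends with the cases that remain open. An appendix
supplies the proofs of two estimates.

\section{Algebraic Constraints on Annihilators}
\label{sec:alg}

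From now on $d$ is odd. We write $\Ann(f)_i=\{x\in E_i: fx=0\}$. For subspaces
$U\subseteq E_i$ and $V\subseteq E_j$, let $U\cdot V$ be the span of all
products $uv$ with $u\in U$ and $v\in V$. We use standard facts about
dimensions of complex varieties. We also use the fact that the kernels of a
family of linear maps of constant rank form a vector bundle. Differentiating
sections of this bundle is a classical method for studying spaces of singular
matrices (see, for instance,~\cite{EH}).

\subsection{Multiplication Maps and their Transposes}
\label{subsec:duality}

Multiplication gives a perfect pairing $E_i\times E_{n-i}\to E_n\cong\C$. So
if $i+j=n-d$, the two maps
\begin{equation}\label{eq:transpose}
 f:E_i\to E_{i+d}\qquad\mbox{and}\qquad f:E_j\to E_{j+d}
\end{equation}
are transposes of each other, up to sign. When $n=2k+d$, the space $\Ann(f)_k$
is the radical of the bilinear form $(x,y)\mapsto fxy$ on $E_k$. This form is
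alternating for odd $k$. As observed in~\cite{LN}, it follows that
\begin{equation}\label{eq:parity}
 \dim\Ann(f)_k\equiv\binom{n}{k}\pmod 2\qquad(n=2k+d,\ k\mbox{ odd}).
\end{equation}

\begin{lemma}\label{lem:isotropic}
Let $n=2k+d$, and let $f\in E_d$ be general. Then $xy=0$ for all
$x,y\in\Ann(f)_k$.
\end{lemma}
\begin{proof}
Take $f$ in the open set where the rank of $f:E_k\to E_{k+d}$ is largest, and
let $g\in E_d$. Since the rank is constant near $f$, there is a holomorphic
curve $x(z)$ with $x(0)=x$ and $(f+zg)x(z)=0$ for small $z$. Differentiating
gives $gx+fx'(0)=0$. Multiply by $y$ and use $fy=0$ to get $gxy=0$. This holds
for every $g\in E_d$, so the element $xy$ of $E_{n-d}$ is zero.
\end{proof}

\subsection{Tangent Spaces and Syzygies}
\label{subsec:tangent}

Fix $i,j\geq 0$ with $i+j=n-d$, and let $r\in\{1,2\}$. For $\bx\in E_i^r$ and
$\bu\in E_j^r$, put $\bx\cdot\bu=\sum_{a=1}^r x_au_a$. For subspaces
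$U\subseteq E_i^r$ and $V\subseteq E_j^r$, we again write $U\cdot V$ for the
span of all products. Define
\[
 \Syz(\bx)=\{\bu\in E_j^r:\bx\cdot\bu=0\},\qquad
 s(\bx)=\dim(\bx\cdot E_j^r).
\]
Thus $\Syz(\bx)$ has codimension $s(\bx)$ in $E_j^r$.

\begin{lemma}\label{lem:tangent}
Let $Z\subseteq E_i^r\setminus\{0\}$ be a locally closed set that is stable
under multiplication by nonzero scalars. Suppose that for a general
$f\in E_d$, some $\bx\in Z$ has all its entries in $\Ann(f)_i$. Then there are
a point $\bx\in Z$ and a subspace $T\subseteq E_i^r$ such that
\begin{equation}\label{eq:small-product}
 \dim\left(T\cdot\Syz(\bx)\right)\leq s(\bx)<\dim T.
\end{equation}
Moreover, if a polynomial vanishes on $Z$, then its differential at $\bx$
vanishes on $T$.
\end{lemma}
\begin{proof}
Let $Z_s=\{\bx\in Z:s(\bx)=s\}$, with its reduced structure. Let $X_s$ be the
set of pairs $(\bx,f)\in Z_s\times E_d$ with $fx_a=0$ for all $a$. The map
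$f\mapsto(fx_1,\ldots,fx_r)$ is the transpose of $\bu\mapsto\bx\cdot\bu$, so it
has rank $s(\bx)$. Hence $X_s$ is a vector bundle of rank $\binom{n}{d}-s$ over
$Z_s$. By hypothesis, the projection $X_s\to E_d$ is dominant for some $s$.
Each nonempty fiber has positive dimension, because $\bx$ can be rescaled. So
$\dim X_s>\binom{n}{d}$, which means that $\dim Z_s>s$.

Choose a smooth point $\bx$ of $Z_s$ on a component of largest dimension, and
let $T$ be the tangent space to $Z_s$ at $\bx$. Then $\dim T>s$, and the last
assertion of the lemma holds. Let $\dot\bx\in T$ and $\bu\in\Syz(\bx)$. Take a
holomorphic curve $\bx(z)$ in $Z_s$ with $\bx(0)=\bx$ and $\bx'(0)=\dot\bx$.
Since $s(\bx(z))$ is constant, there is a holomorphic curve $\bu(z)$ with
$\bu(0)=\bu$ and $\bx(z)\cdot\bu(z)=0$. Differentiating gives
$\dot\bx\cdot\bu=-\bx\cdot\bu'(0)$. So $T\cdot\Syz(\bx)$ lies in the
$s$-dimensional space $\bx\cdot E_j^r$.
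\end{proof}

\section{Combinatorial Bounds for Products of Subspaces}
\label{sec:comb}

In this section we prove lower bounds that will
contradict~\eqref{eq:small-product}. We pass from subspaces of $E$ to set
systems by taking leading monomials, as in the work of Aramova, Herzog, and
Hibi~\cite{AHH} and of Scott and Wilmer~\cite{SW}. The language of beads and
runners is borrowed from James and Kerber~\cite{JK}.

\subsection{Leading Abaci}
\label{subsec:abaci}

An \emph{abacus with $i$ beads} is an $i$-element subset $S$ of
$\{1,\ldots,n\}$. We display it as a word of length $n$, with $1$ for a bead
and $0$ for a gap. Let $e_S$ be the product of the $e_p$ with $p\in S$, in
increasing order. Then $e_Se_{S'}=0$ if two beads collide, and
$e_Se_{S'}=\pm e_{S\cup S'}$ otherwise. For families $\F$ and $\G$ of abaci,
the set of \emph{superpositions} is
\[
 \F\vee\G=\{S\cup S': S\in\F,\ S'\in\G,\ S\cap S'=\emptyset\}.
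\]

Give $S$ the \emph{weight} $w(S)=\sum_{p\in S}3^p$. Different abaci have
different weights. In fact $w(S)-w(S')$ determines both $S\setminus S'$ and
$S'\setminus S$, because base $3$ expansions with digits $-1,0,1$ are unique.
The \emph{leading abacus} of a nonzero $u\in E_i$ is the heaviest $S$ such that
$e_S$ occurs in $u$. For a subspace $U\subseteq E_i$, let $\lead(U)$ be the set
of leading abaci of its nonzero elements. Gaussian elimination shows that
$|\lead(U)|=\dim U$. Since weights add under superposition,
\begin{equation}\label{eq:lead-product}
 \lead(U)\vee\lead(V)\subseteq\lead(U\cdot V).
\end{equation}

\begin{example}
Let $n=7$. If $U$ is spanned by $e_1e_2+e_3e_4$ and $e_1e_2+e_1e_5$, then
$\lead(U)=\{0011000,\,1000100\}$. If $V$ is spanned by $e_2e_3+e_1e_6$, then
$\lead(V)=\{1000010\}$. One of the two pairs of abaci collides in position $1$,
so $\lead(U)\vee\lead(V)=\{1011010\}$. Here $\dim(U\cdot V)=2$, so the
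inclusion~\eqref{eq:lead-product} can be strict.
\end{example}

\subsection{Counting Superpositions}
\label{subsec:count}

Suppose the abaci in $\F$ have $i$ beads and those in $\G$ have $j$ beads,
where $i+j\leq n$. Choose a pair $(S,S')$ of disjoint abaci with $i$ and $j$
beads uniformly at random. Each of $S$, $S'$, and $S\cup S'$ is uniformly
distributed among the abaci of its size. Therefore,
\begin{equation}\label{eq:union-bound}
 \frac{|\F\vee\G|}{\binom{n}{i+j}}\geq\Pr(S\in\F\mbox{ and }S'\in\G)
 \geq\frac{|\F|}{\binom{n}{i}}-\frac{\binom{n}{j}-|\G|}{\binom{n}{j}}.
\end{equation}
This will be enough when $i<j$. When $i=j$, the two terms on the right nearly
cancel in our application, and we need a better bound.

For the rest of this section, let $n=2k+d$ with $k\geq 1$, and put
\[
 N=\binom{n}{k},\qquad \lambda=\frac{k}{n-k},\qquad
 \rho=(1-\lambda)\frac{\binom{n}{2k}}{N}
     =\frac{\binom{k+d-1}{k}}{\binom{2k}{k}}.
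\]
For $0\leq c\leq 1$, define
\begin{equation}\label{eq:Phi}
 \Phi(c)=\rho\left(c(1-c)+\frac{\lambda}{4}\,\delta(1-\delta)\right),
 \qquad\mbox{where }\delta=|1-2c|.
\end{equation}
Note that $\Phi(c)\geq\rho\,c(1-c)$. The next two lemmas are proved in
Section~\ref{sec:appendix}.

\begin{lemma}\label{lem:mixing}
Let $\F$ and $\G$ be families of abaci with $k$ beads. If $|\G|=N-m$ and
$|\F|\geq m$, then $|\F\vee\G|\geq N\Phi(m/N)$.
\end{lemma}

\begin{lemma}\label{lem:numerics}
If $d\geq k+3$, then $\rho\geq 2$. If in addition $k\geq 3$ is odd, then
\[
 \rho>4,\qquad \binom{n-2}{k-1}\leq\frac{N}{4},\qquad\mbox{and}\qquad
 \Phi(c)>\min(1,3c)\ \mbox{ for }0<c\leq\tfrac23.
\]
\end{lemma}

Suppose $T,\Sigma\subseteq E_k$ are subspaces such that $\Sigma$ has
codimension $s$ and $\dim T\geq s$. Applying Lemma~\ref{lem:mixing} to
$\lead(T)$ and $\lead(\Sigma)$ and using~\eqref{eq:lead-product}, we obtain
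\begin{equation}\label{eq:one-runner}
 \dim(T\cdot\Sigma)\geq\rho\,s\left(1-\frac{s}{N}\right).
\end{equation}

\subsection{Abaci with Two Runners}
\label{subsec:two-runners}

Next we need a version of~\eqref{eq:one-runner} for subspaces of
$E_k^2=E_k\otimes\C^2$. Some extra hypothesis is necessary, since
$E_k\oplus 0$ and $0\oplus E_k$ have product zero.

\begin{theorem}\label{thm:two-runners}
Let $k\geq 3$ be odd and let $d\geq k+3$. Let $T$ and $\Sigma$ be subspaces of
$E_k^2$ such that $\Sigma$ has codimension $s\leq N$ and $\dim T\geq s$.
Suppose that for every nonzero $v\in\C^2$, the image of $E_k\otimes v$ in
$E_k^2/\Sigma$ has dimension greater than $3N/4$. Then
$\dim(T\cdot\Sigma)>s$.
\end{theorem}
\begin{proof}
The last hypothesis implies $s>3N/4$. We will find families
$\F_1,\F_2,\G_1,\G_2$ of abaci with $k$ beads that have three properties:
\begin{itemize}
\item[(a)] $|\F_1|+|\F_2|=\dim T$ and $|\G_1|+|\G_2|=2N-s$;
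\item[(b)] $\F_a\vee\G_a\subseteq\lead(T\cdot\Sigma)$ for $a=1,2$;
\item[(c)] $s/3\leq N-|\G_1|\leq 2s/3$.
\end{itemize}
To see that this suffices, put $m_a=N-|\G_a|$. By (a), we have
$m_1+m_2=s\leq|\F_1|+|\F_2|$, so $|\F_a|\geq m_a$ for some $a$. By (c), both
$m_1$ and $m_2$ lie between $s/3$ and $2s/3$. In particular
$0<m_a/N\leq 2/3$. Now (b) and Lemmas~\ref{lem:mixing} and~\ref{lem:numerics}
give
\[
 \dim(T\cdot\Sigma)\geq N\Phi(m_a/N)>\min(N,3m_a)\geq s.
\]

\emph{Sliding the second runner.}
Choose a basis $v_1,v_2$ of $\C^2$. Let $v_1^*,v_2^*$ be the dual basis for the
standard bilinear dot product, and let
$\tau\in\{\frac12,\frac32,\frac52,\ldots\}$. We regard $e_S\otimes v_a$ and
$e_S\otimes v_a^*$ as copies of the abacus $S$ placed on runner $a$. Expand the
elements of $\Sigma$ in the vectors $e_S\otimes v_a$, with weight $w(S)$ on
runner $1$ and weight $w(S)+\tau$ on runner $2$. Expand the elements of $T$ in
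the vectors $e_S\otimes v_a^*$, with weight $w(S)$ on runner $1$ and weight
$w(S)-\tau$ on runner $2$. Neither weighting has ties. Let $\G_a$ (resp.\
$\F_a$) be the set of $S$ such that some element of $\Sigma$ (resp.\ $T$) has
heaviest term $S$ on runner $a$.

Property (a) holds by Gaussian elimination. In the product of an element of $T$
and an element of $\Sigma$, only terms on the same runner are multiplied, and
their weights add up to the weight of their superposition because $\pm\tau$
cancel. So if the two heaviest terms lie on the same runner and do not collide,
their superposition is the leading abacus of the product. This proves (b).

Let $g(\tau)=N-|\G_1|$. For large $\tau$, everything on runner $1$ is lighter
than everything on runner $2$ in the weighting for $\Sigma$. Then
$|\G_1|=\dim(\Sigma\cap(E_k\otimes v_1))$, so $g(\tau)$ is the dimension of the
image of $E_k\otimes v_1$ in $E_k^2/\Sigma$. Thus
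\begin{equation}\label{eq:far}
 g(\tau)>3N/4>2s/3\qquad\mbox{for large $\tau$.}
\end{equation}

Now let $h$ be a positive integer, and move $\tau$ from $h-\frac12$ to
$h+\frac12$. The order of the vectors $e_S\otimes v_a$ changes by disjoint
interchanges of neighbors, one for each pair $(S,S')$ with $w(S)-w(S')=h$. The
set of heaviest terms of $\Sigma$ is determined by the dimensions of the
intersections of $\Sigma$ with the spans of the initial segments of the order.
One interchange alters only one initial segment, so it changes $|\G_1|$ by at
most $1$. Moreover, $h$ determines the nonempty sets $S\setminus S'$ and
$S'\setminus S$. So $S$ has a prescribed bead and a prescribed gap, and $S$
determines $S'$. By Lemma~\ref{lem:numerics},
\begin{equation}\label{eq:jump}
 \left|g(h+\tfrac12)-g(h-\tfrac12)\right|\leq\binom{n-2}{k-1}
 \leq\frac{N}{4}<\frac{s}{3}.
\end{equation}
Suppose $g(\frac12)\leq 2s/3$ for some basis $v_1,v_2$. By~\eqref{eq:far},
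there is a largest $\tau$ with $g(\tau)\leq 2s/3$. By~\eqref{eq:jump},
property (c) holds for this $\tau$, and we are done.

\emph{Grouping the directions.}
We may now assume that $g(\frac12)>2s/3$ for every basis. For each abacus $S$,
let $L_S$ be the subspace of all $v\in\C^2$ such that $\Sigma$ contains an
element of the form
\[
 e_S\otimes v+\sum_{w(S')<w(S)}e_{S'}\otimes v_{S'}.
\]
Define $L'_S$ in the same way using $T$. Then $\sum_S\dim L_S=2N-s$ and
$\sum_S\dim L'_S=\dim T$. Let $b_0$ be the number of $S$ with $L_S=0$. For each
line $\ell\subset\C^2$, let $b_\ell$ be the number of $S$ with $L_S=\ell$. Then
$s=2b_0+\sum_\ell b_\ell$.

When $\tau=\frac12$, we have $S\in\G_1$ if and only if $v_1\in L_S$. Taking
$v_1$ to span $\ell$, we find that $g(\frac12)=s-b_0-b_\ell$. Our assumption
therefore says that $b_0+b_\ell<s/3$ for every line $\ell$. Start with $b_0$
and add the nonzero numbers $b_\ell$ one at a time. The total begins below
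$s/3$, rises in steps smaller than $s/3$, and ends at $s-b_0>2s/3$. So we can
split the set of all lines into two classes $\Pi_1$ and $\Pi_2$ with
\begin{equation}\label{eq:split}
 s/3\leq b_0+\sum_{\ell\in\Pi_2}b_\ell\leq 2s/3.
\end{equation}
Discard the earlier families, and for $a=1,2$ define
\begin{align*}
 \G_a&=\{S: L_S=\C^2\mbox{ or }L_S\in\Pi_a\},\\
 \F_a&=\{S: L'_S=\C^2,\mbox{ or $L'_S$ is a line with }
        (L'_S)^{\perp}\notin\Pi_a\},
\end{align*}
where $\perp$ refers to the bilinear dot product. Each $S$ lies in $\dim L_S$
of the families $\G_a$ and in $\dim L'_S$ of the families $\F_a$, which gives
(a). Property (c) is~\eqref{eq:split}. Finally, let $S\in\F_a$ and
$S'\in\G_a$ be disjoint. By construction, there are $v\in L'_S$ and
$v'\in L_{S'}$ with nonzero dot product. The corresponding elements of $T$ and
$\Sigma$ have a product with leading abacus $S\cup S'$. This proves (b).
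\end{proof}

\section{The Hilbert Series of $E/(f)$}
\label{sec:hilb}

\subsection{Degrees Below the Middle}
\label{subsec:below}

\begin{theorem}\label{thm:below}
If $0\leq i<d$ and $2i+d<n$, then $\Ann(f)_i=0$ for a general $f\in E_d$.
\end{theorem}
\begin{proof}
Injectivity is an open condition, so it is enough to find one $f$ with
$\Ann(f)_i=0$. First let $n=2i+d+1$, and suppose there is no such $f$. Apply
Lemma~\ref{lem:tangent} with $r=1$, $j=i+1$, and $Z=E_i\setminus\{0\}$, and
write $s=s(\bx)$. Since $n\geq 3i+2$, we have
\[
 \binom{n}{2i+1}\geq\binom{n}{i+1}\geq 2\binom{n}{i}.
\]
So~\eqref{eq:lead-product} and~\eqref{eq:union-bound} give
\[
 \dim(T\cdot\Syz(\bx))\geq\binom{n}{2i+1}
 \left(\frac{\dim T}{\binom{n}{i}}-\frac{s}{\binom{n}{i+1}}\right)
 \geq 2\dim T-s>s,
\]
which contradicts~\eqref{eq:small-product}.

For $n>2i+d+1$ we use induction on $n$. Let $E'$ be the subalgebra generated by
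$e_1,\ldots,e_{n-1}$. Multiplication by a general $f\in E'_d$ is injective on
$E'_i$ and on $E'_{i-1}$. Hence it is injective on
$E_i=E'_i\oplus E'_{i-1}e_n$.
\end{proof}

\subsection{The Middle Degree}
\label{subsec:middle}

\begin{theorem}\label{thm:middle}
Let $n=2k+d$, where $k\geq 0$ and $d\geq k+3$. Then a general $f\in E_d$
satisfies $\dim\Ann(f)_k=\epsilon(n,d)$.
\end{theorem}
\begin{proof}
The case $k=0$ is trivial. If $k=1$, then $(x,y)\mapsto fxy$ is a general
alternating form on the odd-dimensional space $E_1$, so its radical is a line.
Let $k\geq 2$. Each use of Lemma~\ref{lem:tangent} below has $i=j=k$. Note that
$s(x)=\dim xE_k$ is positive for every nonzero $x\in E_k$, because $2k\leq n$.

\emph{Even $k$.} Suppose $\Ann(f)_k\neq 0$ for a general $f$. By
Lemma~\ref{lem:isotropic}, we may apply Lemma~\ref{lem:tangent} to
\[
 Z=\{x\in E_k\setminus\{0\}:x^2=0\}.
\]
We get a point $x$ and a subspace $T$. Put $s=s(x)$. The differential of $x^2$
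is $\dot x\mapsto 2x\dot x$, so $T\subseteq\Syz(x)$. Thus $s<\dim T\leq N-s$,
and so $s<N/2$. Since $\rho\geq 2$, the bound~\eqref{eq:one-runner} gives
$\dim(T\cdot\Syz(x))>s$. This contradicts~\eqref{eq:small-product}.

\emph{Odd $k$.} Call $x\in E_k$ \emph{degenerate} if $\dim xE_k\leq 3N/4$. The
degenerate elements form a closed cone. So the forms $f$ that have a nonzero
degenerate annihilator make up a closed subset of $E_d$. We claim that this
subset is proper. Otherwise, apply Lemma~\ref{lem:tangent} to the set of
nonzero degenerate elements. Then $0<s(x)\leq 3N/4$. Since $\rho>4$, the
bound~\eqref{eq:one-runner} gives $\dim(T\cdot\Syz(x))>s(x)$. This contradiction
proves the claim.

Now suppose $\dim\Ann(f)_k\geq 2$ for a general $f$. Let $Z$ be the set of
pairs $(x,y)\in E_k^2$ such that $xy=0$ and $\alpha x+\beta y$ is not degenerate
for any $(\alpha,\beta)\neq(0,0)$. The second condition is open, since the
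projective line is complete. So $Z$ is locally closed. By the claim and
Lemma~\ref{lem:isotropic}, any two independent elements of $\Ann(f)_k$ form a
point of $Z$. Lemma~\ref{lem:tangent}, with $r=2$, gives a point
$\bx=(x,y)\in Z$ and a subspace $T\subseteq E_k^2$. Put $s=s(\bx)$ and
$\Sigma=\Syz(\bx)$.

The differential of $xy$ is $(\dot x,\dot y)\mapsto\dot xy+x\dot y$. It has
image $xE_k+yE_k$, hence rank $s$, and it vanishes on $T$. Thus
$s<\dim T\leq 2N-s$, and so $s<N$. For $v=(\alpha,\beta)\neq 0$, the image of
$E_k\otimes v$ in $E_k^2/\Sigma$ is isomorphic to $(\alpha x+\beta y)E_k$, which
has dimension greater than $3N/4$. Theorem~\ref{thm:two-runners} now gives
$\dim(T\cdot\Sigma)>s$, contradicting~\eqref{eq:small-product}. We conclude that
$\dim\Ann(f)_k\leq 1$. The congruence~\eqref{eq:parity} finishes the proof.
\end{proof}

\subsection{Application to the Lundqvist--Nicklasson Question}
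\label{subsec:application}

\begin{theorem}\label{thm:hilbert}
Let $d$ be odd, let $d\leq n<3d$, and let $f\in E_d$ be general. If
$n\notin\{3d-4,\,3d-2\}$, then
\[
 \Hilb(E/(f);t)=\left[(1+t)^n(1-t^d)\right]+\epsilon(n,d)\,t^{(n+d)/2}.
\]
For the two excluded values of $n$, the two sides agree except possibly in
degree $(n+d)/2$.
\end{theorem}
\begin{proof}
If $0\leq i<(n-d)/2$, then $i<d$, so $f:E_i\to E_{i+d}$ is injective by
Theorem~\ref{thm:below}. By~\eqref{eq:transpose}, this map is surjective for
$i>(n-d)/2$. So the coefficient of $t^j$ in the Hilbert series is
$\binom{n}{j}-\binom{n}{j-d}$ for $j<(n+d)/2$, and it is zero for $j>(n+d)/2$.
Only the case $n=2k+d$ and $j=k+d$ is left. Here $E_k$ and $E_{k+d}$ have the
same dimension, so the coefficient is $\dim\Ann(f)_k$. If $n$ is not one of the
excluded values, then $n\leq 3d-6$. This means that $d\geq k+3$, so
Theorem~\ref{thm:middle} applies.
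\end{proof}

\begin{example}
Taking $k=2$ shows that~\eqref{eq:even} holds for $d=n-4$ and every odd
$n\geq 9$. The cases $n=5$ and $n=7$ are in~\cite{LN}, so the case $d=n-4$ of
the question is now complete. The counterexample in~\cite{LN} to the conjecture
of~\cite{MS} has $(n,d)=(21,11)$. Here $k=5$ and $\binom{21}{5}=20349$, so every
form of degree $11$ has a nonzero annihilator of degree $5$. By
Theorem~\ref{thm:middle}, this annihilator is unique up to a scalar when the
form is general.
\end{example}

\begin{remark}
Multiplication by $f$ is the supercharge of the $\mathcal{N}=2$ supersymmetric
Sachdev--Ye--Kitaev model~\cite{FGMS}, whose space of ground states of energy
zero is $\Ann(f)/(f)$. By~\eqref{eq:transpose}, this space has the same dimension
in degrees $j$ and $n-j$. So when $n<3d$ and $n\notin\{3d-4,\,3d-2\}$, there are
almost surely no such states in degrees with $|2j-n|>d$, and there are exactly
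$\epsilon(n,d)$ in each degree with $|2j-n|=d$. This is an exact form, in our
range, of the concentration of charge studied in~\cite{CCSY}.
\end{remark}

The method depends on $\binom{n}{2k}$ being larger than $\binom{n}{k}$. For
$n=3d-2$ and $n=3d-4$ we have $\rho=1$ and $\rho<2$, respectively, and
Lemma~\ref{lem:mixing} is too weak. A sharper count of superpositions might
supply the missing coefficient in these cases. For $n=3d$ the two binomial
coefficients are equal, and the exceptional pair $(9,3)$ shows that the bound
of Lundqvist and Nicklasson need not be attained on this line. For $n>3d$ the
space $E_{2k}$ is smaller than $E_k$, and we expect that a different argument
is needed.

\section{Appendix: Two Estimates}
\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
The argument is a small refinement of the expander mixing lemma of Alon and
Chung~\cite{AC}. Give the real functions on abaci with $k$ beads the inner
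product $\scprod{p}{q}=N^{-1}\sum_S p(S)q(S)$. Let $(Kp)(S)$ be the average of
$p$ over the abaci disjoint from $S$. Thus $K$ is the normalized adjacency
operator of the Kneser graph, and it is self-adjoint. Its eigenvalues
are
\[
 (-1)^j\frac{\binom{n-k-j}{k-j}}{\binom{n-k}{k}}
 =(-1)^j\prod_{h=0}^{j-1}\frac{k-h}{n-k-h}\qquad(0\leq j\leq k),
\]
and the eigenspace for $j=0$ consists of the constants
(see~\cite{Lov} or~\cite[Sec.~9.4]{GR}). Each factor in the product is at most
$\lambda<1$. So on functions of mean zero, the spectrum of $K$ lies in
$[-\lambda,\lambda^2]$.

By discarding abaci, we may assume $|\F|=m$. Put $c=m/N$,
$p=\mathbf{1}_{\F}-c$, and $q=\mathbf{1}_{\G}-(1-c)$. Both functions have mean
zero and squared norm $c(1-c)$. Using the parallelogram law, we compute
\begin{align*}
 4\scprod{p}{Kq}&=\scprod{p+q}{K(p+q)}-\scprod{p-q}{K(p-q)}\\
 &\geq-\lambda\|p+q\|^2-\lambda^2\|p-q\|^2\\
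 &=-4\lambda c(1-c)+\lambda(1-\lambda)\|p-q\|^2.
\end{align*}
The function $\mathbf{1}_{\F}-\mathbf{1}_{\G}$ takes values in $\{-1,0,1\}$,
and its mean has absolute value $\delta=|1-2c|$. So its variance $\|p-q\|^2$ is
at least $\delta-\delta^2$. For a random disjoint pair $(S,S')$, it follows that
\begin{align*}
 \Pr(S\in\F\mbox{ and }S'\in\G)&=c(1-c)+\scprod{p}{Kq}\\
 &\geq(1-\lambda)\left(c(1-c)+\frac{\lambda}{4}\,\delta(1-\delta)\right).
\end{align*}
Multiply by $\binom{n}{2k}$ and use the first inequality
in~\eqref{eq:union-bound}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numerics}]
For fixed $k$, the number $\rho$ increases with $d$. Its value at $d=k+3$ is
$(4k+2)/(k+2)\geq 2$.

Now let $k\geq 3$ be odd. Since $d$ is odd, we have $d\geq k+4$. Thus
$n\geq 13$ and $k<n/3$, so
\[
 \frac{1}{N}\binom{n-2}{k-1}=\frac{k(n-k)}{n(n-1)}
 \leq\frac{2n}{9(n-1)}\leq\frac14.
\]
At $d=k+4$ we have
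\[
 \rho=\frac{4k+2}{k+2}\cdot\frac{2k+3}{k+3}.
\]
This increases with $k$, and it equals $21/5$ for $k=3$ and $143/28$ for $k=5$.
Also $\rho=33/4$ for $(k,d)=(3,9)$. So $\rho>4$ in all cases, and $\rho>9/2$
unless $(k,d)=(3,7)$.

By~\eqref{eq:Phi}, we have $\Phi(\frac12)=\rho/4>1$ and
$\Phi(\frac13)=\frac29\rho(1+\frac{\lambda}{4})$. The second value exceeds $1$
when $\rho>9/2$. For $(k,d)=(3,7)$ we have $\lambda=3/10$, and the value is
$301/300$, which also exceeds $1$. On $[0,\frac12]$, the function
$\Phi(c)=\rho\left(c(1-c)+\frac{\lambda}{2}c(1-2c)\right)$ is concave and
vanishes at $0$. Hence $\Phi(c)>3c$ for $0<c\leq\frac13$, and $\Phi(c)>1$ for
$\frac13\leq c\leq\frac12$. The identity $\Phi(c)=\Phi(1-c)$ covers
$\frac12\leq c\leq\frac23$.
\end{proof}

\end{document}
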